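\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{corInt}[thmInt]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\fJ}{\mathsf{J}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\dgCatn}{\mathbf{dgCat^n}}
\newcommand{\dgCatu}{\mathbf{dgCat^u}}
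\newcommand{\dgCatc}{\mathbf{dgCat^c}}
\newcommand{\ACat}{\mathbf{A_\infty Cat}}
\newcommand{\ACatn}{\mathbf{A_\infty Cat^n}}
\newcommand{\ACatu}{\mathbf{A_\infty Cat^u}}
\newcommand{\ACatc}{\mathbf{A_\infty Cat^c}}
\newcommand{\Inf}[1]{\mathrm{Ho}_\infty(#1)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mono}{\hookrightarrow}

\begin{document}

\title[Localizations of the categories of $A_\infty$ categories via telescopes]
{Localizations of the categories of $A_\infty$ categories via mapping telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Ornaghi and Stellari proved that, over any commutative ring, dg
categories and strictly unital, unital and cohomologically unital $A_\infty$
categories give rise to the same $\infty$-category when quasi-equivalences are
inverted. We give a short and self-contained proof in which one explicit functor
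inverts all the comparisons. It makes units strict by replacing an object with
the mapping telescope of a cohomological unit. No quotient of categories, no
resolution and no model structure is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a simpler proof of the basic comparison between differential
graded (dg) categories and $A_\infty$ categories over a commutative ring $\K$.

The identities of an $A_\infty$ category may be required to exist strictly, up to
chain homotopy, or only in cohomology. These three options define the categories
$\ACat$, $\ACatu$ and $\ACatc$ of strictly unital, unital and cohomologically
unital $A_\infty$ categories (see Section~\ref{subsec:units}). Together with the
category of dg categories, they form a chain
\begin{equation}\label{eq:incl}\tag{1}
\dgCat\mono\ACat\mono\ACatu\mono\ACatc.
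\end{equation}
Write $\Inf{-}$ for the $\infty$-categorical localization at quasi-equivalences.
From \eqref{eq:incl} we get
\begin{equation}\label{eq:infincl}\tag{2}
\Inf\dgCat\longrightarrow\Inf\ACat\longrightarrow\Inf\ACatu\longrightarrow\Inf\ACatc.
\end{equation}
The result we reprove is the main theorem of \cite{COS2}.

\begin{thmInt}[Canonaco--Ornaghi--Stellari]\label{main}
For every commutative ring $\K$, the three functors in \eqref{eq:infincl} are
equivalences of $\infty$-categories. So are the functors
$\Inf\dgCat\to\Inf\dgCatu\to\Inf\dgCatc$, where $\dgCatu$ and $\dgCatc$ are the
categories of unital and of cohomologically unital dg categories.
\end{thmInt}

Taking homotopy categories gives the $1$-categorical statement.

\begin{corInt}\label{cor}
The inclusions \eqref{eq:incl} induce equivalences between the ordinary
localizations at quasi-equivalences.
\end{corInt}

The non-unital bar-cobar construction $\fU$ makes composition strictly
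associative, so the real problem is to make units strict in a functorial way.
Adjoining new units to $\cA$ is functorial, but the resulting category $\cA^+$ has
one copy of $\K$ too many in each endomorphism complex. A cohomological unit $e$ of
an object $x$ of $\cA$ acts as the identity on the cohomology of $\cA$ and as zero
on $\cA^+/\cA$. The extra copy should therefore disappear if $x$ is replaced by the
telescope of
\[
x\xrightarrow{\ e\ }x\xrightarrow{\ e\ }x\xrightarrow{\ e\ }\cdots.
\]
This telescope is a twisted complex with only two terms. Its Maurer--Cartan
equation just says that $e$ is closed, so no higher homotopies have to be chosen,
and $A_\infty$ functors send telescopes to telescopes on the nose.

Concretely, we tensor $\cA^+$ with a fixed contractible dg ring of infinite integer
matrices and twist by $e$. The outcome is a strictly unital category $\fT(\cA)$,
joined to $\cA$ by a natural zigzag. One short computation (Lemma~\ref{key}) shows
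that the zigzag consists of quasi-equivalences. The functor $\fT\circ\fU$ is then
inverse to the inclusion of $\dgCat$ in each of the other five categories.

\subsection*{Related work}

Over a field, dg and strictly unital $A_\infty$ categories were compared in
\cite{COS1}, and at the $\infty$-categorical level by Pascaleff \cite{Pas}. Over a
ring, the second functor in \eqref{eq:infincl} was shown to be an equivalence by
Tanaka \cite{Tan}. The proof of the full theorem in \cite[Section 3]{COS2} has a
separate argument for each functor. For the first, one constructs a strictly unital
quotient of $\fU(\cA)^+$ and analyzes a filtration on it. For the second, one
computes a Drinfeld quotient \cite{Dr} of the pretriangulated hull of $\cA^+$ through
a Verdier quotient and an idempotent completion; this simplifies Tanaka's argument.
That computation needs a flatness property which is derived from unitality, and the
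third functor is handled instead by functorial h-projective resolutions (see also
\cite{Orn}). Here Proposition~\ref{telescope} replaces all three arguments. Morphism
complexes of $\fT(\cA)$ involve no tensor products of morphism complexes of $\cA$,
which is why flatness over $\K$ plays no role.

Several ingredients are borrowed. The idea of inverting the units of $\cA$ inside
$\cA^+$, and that of comparing localizations through natural quasi-equivalences, come
from \cite{Tan,COS2}. The non-unital bar-cobar construction is classical (see
\cite{LH,COS1}), and our proof of its main property is a shortened form of the
contraction used in \cite[Section 2]{COS2}. Splitting an idempotent by a telescope is
the method of B\"okstedt and Neeman \cite{BN}. The twisting formulas are the usual
ones for twisted complexes \cite{BK,LH,Sei}; for infinite twisted complexes see
\cite{AL}. The contribution of this paper is the use of telescopes as a strictly
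functorial replacement, together with the zigzag that compares them with $\cA$.
Weak and strict units are compared in other settings in \cite{Har,Mu}, and Joyce
\cite{Jo} constructs $\infty$-categories of $A_\infty$ categories as explicit
simplicial sets rather than by localization. Our proof relies on no theorem from
these works.

We do not reprove the description of internal Homs given in \cite{COS2}. Nor do we
recover the variant of Theorem~\ref{main} for algebras stated there, because $\fT$
enlarges the set of objects.

\subsection*{Plan of the paper}

Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:nonunital} deals with
the functor $\fU$, and Section~\ref{sec:tel} with the functor $\fT$. The two are
combined in Section~\ref{sec:proof}.

\subsection*{Notation and conventions}

All dg and $A_\infty$ categories are $\K$-linear and small with respect to a fixed
universe; localizations are formed in a larger one. Differentials have degree $1$,
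the degree of a homogeneous element $a$ is $|a|$, commutators are graded and the
Koszul sign rule is in force. We write $sM=M[1]$, so that $|sa|=|a|-1$.

\section{Preliminaries on $A_\infty$ categories and functors}\label{sec:prel}

The definitions below are those of \cite[Section 1]{COS2}. We state them on shifted
morphism complexes, where the only signs are the Koszul ones.

\subsection{Non-unital categories and functors}

A \emph{non-unital $A_\infty$ category} $\cA$ has a set of objects, graded
$\K$-modules $\cA(x,y)$ and, for $n\ge1$, maps of degree $1$
\[
b_n\colon s\cA(x_{n-1},x_n)\otimes\cdots\otimes s\cA(x_0,x_1)\to s\cA(x_0,x_n)
\]
such that
\begin{equation}\label{eq:cat}
\sum_{i+k+j=n}b_{i+1+j}(\id^{\otimes i}\otimes b_k\otimes\id^{\otimes j})=0.
\end{equation}
A \emph{non-unital $A_\infty$ functor} $\fF\colon\cA\to\cB$ consists of a map on
objects and of maps $\fF_n$ of degree $0$, with the same source as $b_n$ and with
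target $s\cB(\fF x_0,\fF x_n)$, such that
\begin{equation}\label{eq:fun}
\sum_{i+k+j=n}\fF_{i+1+j}(\id^{\otimes i}\otimes b_k\otimes\id^{\otimes j})
=\sum_{n_1+\cdots+n_l=n}b_l(\fF_{n_l}\otimes\cdots\otimes\fF_{n_1}).
\end{equation}
It is \emph{strict} if $\fF_n=0$ for $n>1$. Functors are composed by the rule
\begin{equation}\label{eq:comp}
(\fG\circ\fF)_n=\sum_{n_1+\cdots+n_l=n}\fG_l(\fF_{n_l}\otimes\cdots\otimes\fF_{n_1}).
\end{equation}
This defines a category $\ACatn$. Its subcategory $\dgCatn$ consists of the
categories with $b_n=0$ for $n>2$ and of the strict functors between them.

The differential and the product of $\cA$ are defined by
\[
b_1(sa)=-s(da),\qquad b_2(sa,sa')=(-1)^{|a|}s(aa'),
\]
and $\fF_1$ is also regarded as a chain map $\cA(x,y)\to\cB(\fF x,\fF y)$. Passing to
cohomology gives a non-unital graded category $H(\cA)$ and a non-unital graded
functor $H(\fF)$.

\subsection{Notions of unit}\label{subsec:units}

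\begin{definition}
Let $\cA\in\ACatn$.
\begin{enumerate}
\item $\cA$ is \emph{cohomologically unital} if $H(\cA)$ has identities. A cocycle
$e\in\cA(x,x)^0$ representing the identity is a \emph{cohomological unit} of $x$.
\item $\cA$ is \emph{unital} if, in addition, left and right multiplication by
cohomological units are homotopic to the identity on the morphism complexes. (This
does not depend on the chosen representatives.)
\item $\cA$ is \emph{strictly unital} if every object $x$ has an element
$\id_x\in\cA(x,x)^0$ which is a two-sided identity for the product, and $b_n$ vanishes
for $n\ne2$ whenever one of its inputs is $s\,\id_x$.
\end{enumerate}
A functor $\fF$ between cohomologically unital categories is \emph{cohomologically
unital} if $H(\fF)$ preserves identities. A functor between strictly unital categories
is \emph{strictly unital} if $\fF_1(\id_x)=\id_{\fF x}$ and $\fF_n$ vanishes for $n>1$
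whenever one of its inputs is $s\,\id_x$.
\end{definition}

The cohomologically unital categories and functors form $\ACatc$, and $\ACatu$ is the
full subcategory on the unital categories. The strictly unital categories and functors
form $\ACat$. Intersecting these with $\dgCatn$ gives $\dgCatc$, $\dgCatu$ and
$\dgCat$. A morphism $\fF$ in any of the six categories is a \emph{quasi-equivalence}
if $\fF_1$ is a quasi-isomorphism on every morphism complex and $H^0(\fF)$ is
essentially surjective. Quasi-equivalences have the 2-out-of-3 property.

The \emph{augmentation} $\cA^+$ of $\cA\in\ACatn$ is obtained by adding to each
$\cA(x,x)$ a summand $\K1_x$, where $1_x$ is declared to be a strict unit. A functor
$\fF$ extends uniquely to a strictly unital functor $\fF^+$. Thus we have a functor
$(-)^+\colon\ACatn\to\ACat$, which sends $\dgCatn$ to $\dgCat$, and a natural strict
inclusion $\cA\mono\cA^+$. If $\cA$ is strictly unital, then $1_x\mapsto\id_x$ defines
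a retraction $\cA^+\to\cA$. It is strict, strictly unital and natural in
$\cA\in\ACat$.

\begin{lem}\label{transfer}
Let $\fF\colon\cA\to\cB$ be a morphism in $\ACatn$ such that $\cB$ is cohomologically
unital and $\fF_1$ is a quasi-isomorphism on every morphism complex. Then $\cA$ and
$\fF$ are cohomologically unital. If $\cB$ is unital and these quasi-isomorphisms are
homotopy equivalences, then $\cA$ is unital.
\end{lem}

\begin{proof}
As $H(\fF)$ is fully faithful, the class in $H(\cA)(x,x)$ which maps to the identity
is an identity. This proves the first claim. For the second, let $e$ be a
cohomological unit in $\cA$. By \eqref{eq:fun} with $n=2$, the map $a\mapsto\fF_1(ea)$
is homotopic to $a\mapsto\fF_1(e)\fF_1(a)$, hence to $\fF_1$. Cancelling the homotopy
equivalence $\fF_1$, we see that $a\mapsto ea$ is homotopic to the identity. Right
multiplication is treated in the same way.
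\end{proof}

\section{The non-unital case}\label{sec:nonunital}

In this section we recall the bar-cobar construction and prove the only properties of
it that we need.

\begin{prop}\label{barcobar}
There are a functor $\fU\colon\ACatn\to\dgCatn$ and morphisms
\begin{align*}
\gamma_\cA&\colon\cA\to\fU(\cA)&&\text{in $\ACatn$, natural in $\cA\in\ACatn$,}\\
\varepsilon_\cA&\colon\fU(\cA)\to\cA&&\text{in $\dgCatn$, natural in $\cA\in\dgCatn$,}
\end{align*}
which are the identity on objects and induce isomorphisms in cohomology. In
particular, $\fU$ restricts to a functor $\ACatc\to\dgCatc$, and $\gamma_\cA$ and
$\varepsilon_\cA$ are quasi-equivalences when $\cA$ is cohomologically unital.
\end{prop}

\begin{proof}
Let $\mathrm{B}(\cA)$ be the graded quiver of non-empty composable tensors
$c=w_n|\cdots|w_1$ of elements of $s\cA$, which we call \emph{letters}. It carries the
differential $\hat b=\sum\id^{\otimes i}\otimes b_k\otimes\id^{\otimes j}$. Let
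$\fU(\cA)$ be the free non-unital graded category on $\mathrm{B}(\cA)[-1]$. Its
morphisms are spanned by non-empty products of \emph{brackets} $\br c$, where
$|\br c|=|c|+1$. The cobar differential is the derivation given by
\begin{equation}\label{eq:cobar}
d\br c=-\br{\hat b(c)}+\sum_{c=c'|c''}(-1)^{|c'|+1}\br{c'}\br{c''}.
\end{equation}
It squares to zero because $\hat b$ is a square-zero coderivation for deconcatenation.

If $\cB\in\dgCatn$, equation \eqref{eq:fun} for $\fF\colon\cA\to\cB$ says exactly that
$\br c\mapsto s^{-1}\fF_n(c)$, for $c$ with $n$ letters, defines a non-unital dg
functor $\fU(\cA)\to\cB$. Hence $c\mapsto s\br c$ is an $A_\infty$ functor
$\gamma_\cA\colon\cA\to\fU(\cA)$, and every $\fF\colon\cA\to\cB$ factors as
$\gamma_\cA$ followed by a unique non-unital dg functor. This universal property makes
$\fU$ a functor and $\gamma$ a natural transformation. For $\cA\in\dgCatn$ it also
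provides a natural $\varepsilon_\cA$ with $\varepsilon_\cA\circ\gamma_\cA=\id$.

It remains to see that $(\gamma_\cA)_1$ is a quasi-isomorphism. It identifies
$\cA(x,y)$ with the subcomplex of $\fU(\cA)(x,y)$ spanned by the words with one letter.
As a graded module, the quotient complex is $C=C'\oplus C''$. Here $C'$ is spanned by
the words $\br{w|c}u$, and $C''$ by the words $\br w\br cu$, where $w$ is a letter and
$u$ is a possibly empty product of brackets. By \eqref{eq:cobar}, $C''$ is a subcomplex
of $C$, and the component $q\colon C'\to C''$ of $d$ has the form
\[
q\bigl(\br{w|c}u\bigr)=\pm\br w\br cu+(\text{words with fewer letters}).
\]
The leading term is a bijection $C'\to C''$ preserving the number of letters, so $q$ is
bijective by induction on that number. Thus $C$ is, up to shift, the cone of an
isomorphism, and it is acyclic.
\end{proof}

\section{Strict units via telescopes}\label{sec:tel}

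The following statement is the core of the paper.

\begin{prop}\label{telescope}
There are functors $\fP,\fS\colon\ACatc\to\ACatc$ and $\fT\colon\ACatc\to\ACat$, all
preserving $\dgCatc$, and strict quasi-equivalences
\[
\cA\xleftarrow{\ \pi\ }\fP(\cA)\xrightarrow{\ \iota\ }\fS(\cA)\xrightarrow{\ \eta\ }\fT(\cA),
\]
natural in $\cA\in\ACatc$, with the following properties.
\begin{enumerate}
\item $\fP$ and $\fS$ preserve $\ACatu$.
\item $\fP$ and $\fS$ preserve $\ACat$. If $\cA\in\ACat$, then $\pi$ and $\iota$ are
strictly unital, and $\eta$ has a retraction $\rho\colon\fT(\cA)\to\fS(\cA)$ which is
strict, strictly unital and natural in $\cA\in\ACat$.
\end{enumerate}
\end{prop}

Here, to preserve a subcategory means to preserve both its objects and its morphisms.
The three functors are instances of one twisting construction, recalled in
Section~\ref{subsec:twist}. We choose its coefficients in Section~\ref{subsec:ring} and
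prove the proposition in Section~\ref{subsec:zigzag}.

\subsection{Twisting by an endomorphism}\label{subsec:twist}

Let $(R,\partial)$ be a unital dg ring and let $\beta\in R^1$ satisfy
$\partial\beta=0$ and $\beta^2=0$. Tensor products with $R$, or with a subquotient of
$R$, are always taken over $\ZZ$.

For $\cA\in\ACatn$, the $A_\infty$ category $R\otimes\cA$ has the objects of $\cA$ and
the shifted morphism modules $R\otimes s\cA(x,y)$. Its operations, and the components
of $R\otimes\fF$ for a functor $\fF$, are
\begin{align*}
\bar b_n(r_n\otimes w_n,\dots,r_1\otimes w_1)
&=(-1)^{\kappa+\sum|r_i|}\,r_n\cdots r_1\otimes b_n(w_n,\dots,w_1),\\
\bar\fF_n(r_n\otimes w_n,\dots,r_1\otimes w_1)
&=(-1)^{\kappa}\,r_n\cdots r_1\otimes\fF_n(w_n,\dots,w_1),
\end{align*}
where $\kappa=\sum_{i>j}|w_i||r_j|$, except that $\bar b_1$ has the additional term
$\partial r_1\otimes w_1$. The identities \eqref{eq:cat}--\eqref{eq:comp} carry over by
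associativity and the Leibniz rule in $R$.

Now consider pairs $X=(x,e)$, where $e\in\cA(x,x)^0$ is any cocycle. Put
$\fF X:=(\fF x,\fF_1e)$ and $\delta_X:=\beta\otimes se$, an element of degree $0$. Since
$\partial\beta=0$ and $\beta^2=0$, we have
\begin{equation}\label{eq:MC}
\begin{gathered}
\bar b_n(\delta_X,\dots,\delta_X)=0\quad(n\ge1),\\
\bar\fF_1(\delta_X)=\delta_{\fF X},\qquad
\bar\fF_n(\delta_X,\dots,\delta_X)=0\quad(n\ge2).
\end{gathered}
\end{equation}
We define $\cA_R$ to have these pairs as objects, with
$s\cA_R((x,e),(y,f)):=R\otimes s\cA(x,y)$. For $u_j\in s\cA_R(X_{j-1},X_j)$, its
operations are
\begin{equation}\label{eq:twist}
b_n(u_n,\dots,u_1):=\sum_{i_0,\dots,i_n\ge0}\bar b_{n+i_0+\cdots+i_n}
\bigl(\delta_{X_n}^{\otimes i_n},u_n,\delta_{X_{n-1}}^{\otimes i_{n-1}},\dots,
u_1,\delta_{X_0}^{\otimes i_0}\bigr).
\end{equation}
The sum is finite, because a term with some $i_j\ge2$ contains the factor $\beta^2$. The
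same formula, with $\bar\fF$ in place of $\bar b$, defines the components of
$\fF_R\colon\cA_R\to\cB_R$. In particular, the differential $D=b_1$ of
$s\cA_R((x,e),(y,f))$ is $D_0+D_1+D_2$, where
\begin{equation}\label{eq:D}
\begin{split}
D_0(r\otimes sa)&=(-1)^{|r|}r\otimes b_1(sa),\\
D_1(r\otimes sa)&=\partial r\otimes sa-\beta r\otimes s(fa)+(-1)^{|r|}r\beta\otimes s(ae),\\
D_2(r\otimes sa)&=\pm\,\beta r\beta\otimes b_3(sf,sa,se).
\end{split}
\end{equation}
Note that $D_i$ raises the degree in $R$ by $i$.

\begin{lem}\label{twist}
The assignment $\cA\mapsto\cA_R$ is an endofunctor of $\ACatn$. It preserves $\dgCatn$,
$\ACat$ and strict functors. A unital morphism of dg rings $R\to R'$ respecting the
elements $\beta$ induces a natural strict functor $\cA_R\to\cA_{R'}$, which is strictly
unital if $\cA$ is.
\end{lem}

\begin{proof}
Evaluate the identities \eqref{eq:cat}, \eqref{eq:fun} and \eqref{eq:comp} for $\bar b$
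and $\bar\fF$ on each string occurring in \eqref{eq:twist}, and add up. Strings with two
adjacent $\delta$'s contribute only zero terms, so the sums are finite. An inner $\bar b$
or $\bar\fF$ whose inputs include some $u_j$ sums to the corresponding twisted map. By
\eqref{eq:MC}, an inner $\bar b$ applied only to $\delta$'s vanishes, while an inner
$\bar\fF$ applied only to $\delta$'s supplies the insertions of $\delta_{\fF X}$ in the
target. No signs arise, as $|\delta_X|=0$. The result is \eqref{eq:cat},
\eqref{eq:fun} and \eqref{eq:comp} for the twisted maps.

Inserting $\delta$'s increases the arity, so dg categories and strict functors (in
particular identity functors) are preserved. Let $\cA$ be strictly unital and put
$u=1\otimes s\,\id_x$. Then $Du=0$ by \eqref{eq:D}. If $n\ge2$ and some $u_j$ equals $u$,
every term of \eqref{eq:twist} of arity at least $3$ vanishes. So $u$ is a strict unit of
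$(x,e)$. Likewise, if $\fF$ is strictly unital and some input equals $u$, every term of
arity at least $2$ in the formula for $\fF_R$ vanishes, so $\fF_R$ is strictly unital.
The last assertion is immediate from the formulas.
\end{proof}

For $R=\ZZ$ and $\beta=0$ there is no twisting, and $(x,e)\mapsto x$ defines a natural
strict functor $\cA_\ZZ\to\cA$ which is the identity on morphism complexes.

\subsection{The coefficient rings}\label{subsec:ring}

Let $V$ be the graded abelian group with $V^{-1}=V^0=\ZZ[t]$ and zero in the other
degrees, and let $v:=1\in V^0$. Let $\alpha,\beta\colon V^{-1}\to V^0$ be multiplication
by $1$ and by $t$. Viewed as degree $1$ endomorphisms of $V$, they kill $V^0$, so all
products of two of them vanish. Set
\[
E:=\mathrm{End}_\ZZ(V),\qquad\partial:=[\alpha,-],\qquad
E':=\{r\in E\mid r(v)\in\ZZ v\}.
\]
Then $E$ is a dg ring concentrated in degrees $-1,0,1$, and $\partial\beta=\beta^2=0$.
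The graded subring $E'$ contains $\alpha$ and $\beta$, so it is a dg subring. The formula
$r(v)=\chi(r)v$ defines a morphism of dg rings $\chi\colon E'\to\ZZ$ with
$\chi(\beta)=0$. Let $I$ be its kernel. Both $I$ and $E/E'$ are dg bimodules over $E'$.
Hence they also carry the differential $\partial':=\partial-[\beta,-]$, induced by
$[\alpha-\beta,-]$.

\begin{lem}\label{ring}
The complexes $(E,\partial)$, $(I,\partial')$ and $(E/E',\partial')$ are contractible.
The group $I$ is torsion-free and $E/E'$ is free.
\end{lem}

\begin{proof}
The complex $(E,\partial)$ is the endomorphism complex of the contractible complex
$(V,\alpha)$. Now give $V$ the differential $\alpha-\beta$. The quotient
$\overline V:=V/\ZZ v$ is the complex
\[
\ZZ[t]\xrightarrow{\ 1-t\ }\ZZ[t]/\ZZ.
\]
This map is bijective, since each polynomial is uniquely of the form $n+(1-t)p$ with
$n\in\ZZ$. So $\overline V$ is a contractible complex of free abelian groups. Finally,
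$(I,\partial')=\mathrm{Hom}_\ZZ(\overline V,V)$, and $r\mapsto r(v)$ identifies
$(E/E',\partial')$ with $\overline V$.
\end{proof}

In $(\cA^+)_E$, the object $(x,e)$ should be thought of as the cone of $1-te$ on
$\ZZ[t]\otimes x$, that is, as the telescope of the introduction. The next lemma is the
only place where we use that $e$ is a unit.

\begin{lem}\label{key}
Let $\cA$ be cohomologically unital, let $e$ and $f$ be cohomological units of $x$ and
$y$, and let $M$ be $I$ or $E/E'$. Then $C:=M\otimes s\cA(x,y)$, with the differential
\eqref{eq:D}, is acyclic. If $\cA$ is unital, then $C$ is contractible.
\end{lem}

\begin{proof}
By Lemma~\ref{ring} there is $h\colon M\to M$ of degree $-1$ with
$\partial'h+h\partial'=\id$. Consider the null-homotopic chain map
\[
\varphi:=D(h\otimes\id)+(h\otimes\id)D\colon C\to C.
\]
It suffices to show that $\varphi$ is a quasi-isomorphism, and a homotopy equivalence if
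$\cA$ is unital.

The subcomplexes $M^{\ge p}\otimes s\cA(x,y)$ form a finite filtration of $C$, split as
graded $\K$-modules, with quotients $(M^p\otimes s\cA(x,y),D_0)$. As $D_0$ anticommutes
with $h\otimes\id$, the map $\varphi$ preserves this filtration. On the $p$-th quotient
it induces $\varphi_p=D_1(h\otimes\id)+(h\otimes\id)D_1$. The three terms of $D_1$ in
\eqref{eq:D} give
\[
\varphi_p=g_0\otimes\id+g_1\otimes\lambda+g_2\otimes\mu,
\]
where $\lambda(sa)=s(fa)$, $\mu(sa)=s(ae)$, and the $g_i$ are endomorphisms of $M^p$ with
\[
g_0+g_1+g_2=\partial'h+h\partial'=\id.
\]
The maps $\lambda$ and $\mu$ induce the identity in cohomology. Since $M^p$ is
torsion-free, hence flat over $\ZZ$, the cohomology of the $p$-th quotient is
$M^p\otimes H(s\cA(x,y))$, and $\varphi_p$ induces the identity on it. If $\cA$ is
unital, then $\lambda$ and $\mu$ are homotopic to the identity, and hence so is
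$\varphi_p$. We conclude by the five lemma, applied in cohomology in the first case and
in the homotopy category of complexes of $\K$-modules in the second.
\end{proof}

\subsection{Proof of Proposition~\ref{telescope}}\label{subsec:zigzag}

For $\cA\in\ACatc$, define
\[
\fP(\cA)\subseteq\cA_{E'},\qquad\fS(\cA)\subseteq\cA_E,\qquad\fT(\cA)\subseteq(\cA^+)_E
\]
to be the full subcategories on the pairs $(x,e)$ where $e$ is a cohomological unit of
$x$ \emph{in $\cA$}. Morphisms of $\ACatc$ preserve such pairs. By Lemma~\ref{twist} we
thus get functors $\fP,\fS\colon\ACatc\to\ACatn$ and $\fT\colon\ACatc\to\ACat$, which
send $\dgCatc$ to $\dgCatn$. The maps $\chi\colon E'\to\ZZ$, $E'\mono E$ and
$\cA\mono\cA^+$ induce natural strict functors $\pi$, $\iota$ and $\eta$, respectively.
The first is surjective on objects and the other two are the identity on objects.

Fix $X=(x,e)$ and $Y=(y,f)$. We have exact sequences of complexes
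\begin{gather*}
0\to I\otimes s\cA(x,y)\to s\fP(\cA)(X,Y)\xrightarrow{\pi}s\cA(x,y)\to0,\\
0\to s\fP(\cA)(X,Y)\xrightarrow{\iota}s\fS(\cA)(X,Y)\to(E/E')\otimes s\cA(x,y)\to0,\\
0\to s\fS(\cA)(X,Y)\xrightarrow{\eta}s\fT(\cA)(X,Y)\to
E\otimes s\bigl(\cA^+(x,y)/\cA(x,y)\bigr)\to0.
\end{gather*}
They split as graded $\K$-modules, because $\ZZ$ and $E/E'$ are free abelian groups and
$\cA(x,y)$ is a summand of $\cA^+(x,y)$. Lemma~\ref{key} applies to the kernel of $\pi$
and to the cokernel of $\iota$. Since $e$ and $f$ belong to $\cA$, the only term of
\eqref{eq:D} which survives on the cokernel of $\eta$ is $\partial\otimes\id$, so this
cokernel is contractible by Lemma~\ref{ring}. Therefore $\pi$, $\iota$ and $\eta$ are
quasi-isomorphisms on morphism complexes, and homotopy equivalences if $\cA$ is unital.

As $\fT(\cA)$ is strictly unital, Lemma~\ref{transfer}, applied in turn to $\eta$,
$\iota$ and $\pi$, shows that these functors lie in $\ACatc$. Hence they are
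quasi-equivalences. The same lemma shows that $\fS(\cA)$ and $\fP(\cA)$ are unital if
$\cA$ is. For a morphism $\fF$ of $\ACatc$, the isomorphisms $H(\iota)$ and $H(\eta)$
identify $H(\fP(\fF))$ and $H(\fS(\fF))$ with $H(\fT(\fF))$, which preserves identities.
So $\fP$ and $\fS$ take values in $\ACatc$, and (1) holds.

Finally, (2) follows from Lemma~\ref{twist}, if we take for $\rho$ the functor induced by
the natural retraction $\cA^+\to\cA$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $\cC$ be one of the six categories in Theorem~\ref{main}. The only fact about
$\infty$-categories that we use is the defining property of the localization (see
\cite[Section 7.1]{Ci}). It says that, for every $\infty$-category $\mathcal X$, the
restriction
\[
\mathrm{Fun}(\Inf\cC,\mathcal X)\to\mathrm{Fun}(\cC,\mathcal X)
\]
is fully faithful, with essential image the functors that invert quasi-equivalences. It
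has the following standard consequence (cf.\ \cite[Proposition 2.3]{Tan}).

\begin{lem}\label{loc}
Let $\fF,\fG\colon\cC\to\cC$ be functors, joined by a natural transformation whose
components are quasi-equivalences. If one of them preserves quasi-equivalences, then so
does the other, and $\Inf\fF\simeq\Inf\fG$.
\end{lem}

\begin{proof}
The first claim follows from the 2-out-of-3 property. After composition with
$\cC\to\Inf\cC$, the transformation is objectwise invertible, hence invertible. By full
faithfulness it comes from an equivalence between $\Inf\fF$ and $\Inf\fG$.
\end{proof}

Propositions~\ref{barcobar} and \ref{telescope} give a functor
\[
\fG:=\fT\circ\fU\colon\ACatc\to\dgCat.
\]
By the same propositions and the 2-out-of-3 property, $\fU$ and $\fT$ preserve
quasi-equivalences. Thus $\fT(\gamma_\cA)$ is a quasi-equivalence in $\ACat$ for
$\cA\in\ACatc$, and $\fT(\varepsilon_\cA)$ is a quasi-equivalence in $\dgCat$ for
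$\cA\in\dgCatc$. The functor $\rho$ is a quasi-equivalence too, being a retraction of
$\eta$. For each $\cC$ we therefore have a zigzag of quasi-equivalences which lies in
$\cC$ and is natural in $\cA\in\cC$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{ll}
\ACatc,\ \ACatu: &
\cA\xleftarrow{\pi}\fP(\cA)\xrightarrow{\iota}\fS(\cA)\xrightarrow{\eta}\fT(\cA)
\xrightarrow{\fT(\gamma)}\fG(\cA),\\
\dgCatc,\ \dgCatu: &
\cA\xleftarrow{\pi}\fP(\cA)\xrightarrow{\iota}\fS(\cA)\xrightarrow{\eta}\fT(\cA)
\xleftarrow{\fT(\varepsilon)}\fG(\cA),\\
\ACat: &
\cA\xleftarrow{\pi}\fP(\cA)\xrightarrow{\iota}\fS(\cA)\xleftarrow{\rho}\fT(\cA)
\xrightarrow{\fT(\gamma)}\fG(\cA),\\
\dgCat: &
\cA\xleftarrow{\pi}\fP(\cA)\xrightarrow{\iota}\fS(\cA)\xleftarrow{\rho}\fT(\cA)
\xleftarrow{\fT(\varepsilon)}\fG(\cA).
\end{array}
\]
Let $\fJ\colon\dgCat\to\cC$ be the inclusion. By Lemma~\ref{loc}, the row of $\cC$ shows
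that $\fJ\circ\fG|_\cC$ induces the identity of $\Inf\cC$, up to equivalence. The last
row shows the same for $\fG|_\cC\circ\fJ$ on $\Inf\dgCat$. Hence
$\Inf\fJ\colon\Inf\dgCat\to\Inf\cC$ is an equivalence for all six choices of $\cC$. The
functors in Theorem~\ref{main} commute with these equivalences, so they are equivalences
as well. \qed

\medskip

Corollary~\ref{cor} follows, since the homotopy category of $\Inf\cC$ is the ordinary
localization of $\cC$.

\begin{remark}
The argument of this section applies unchanged to any class of morphisms of $\ACatc$
which contains the quasi-equivalences and has the 2-out-of-3 property. Localizing the six
categories at such a class again gives equivalent $\infty$-categories.
\end{remark}

\end{document}
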